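\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A short proof of the embedding theorem for finite-dimensional groups in real closed fields with a generic derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\U}{\mathcal U}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}
\maketitle

\begin{abstract}
Peterzil, Pillay and Point proved that a finite-dimensional group definable in a real closed field with a generic derivation embeds definably in a semialgebraic group. We give a short proof, which needs neither $D$-varieties nor a group chunk theorem. The semialgebraic group is obtained in one step, as the centralizer of the right translations in a group of permutations defined almost everywhere.

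The same argument covers the other contexts treated by these authors: large geometric fields, $o$-minimal fields, and open theories of topological fields.
\end{abstract}

\section{Introduction}

Our purpose is to simplify the proof of the main theorem of \cite{PPP}, which compares finite-dimensional groups definable in closed ordered differential fields with semialgebraic groups.

The argument has two stages. In Section 3 we change coordinates so that the given group $\Gamma$ is dense in a semialgebraic set $Y$, and its multiplication extends to a semialgebraic operation $*$ on $Y$. In Section 4 we imitate Cayley's theorem. In any group, the left translations are exactly the permutations which commute with all right translations. So we let $G$ consist of the semialgebraic permutations of $Y$, defined almost everywhere, which commute with almost all of the maps $x\mapsto x*y$. Being a centralizer, $G$ is a group, and it contains the left translations by elements of $\Gamma$. One exchange of two ``almost all'' quantifiers shows that $G$ is semialgebraic.

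Recall that Singer \cite{Singer} showed the theory of ordered differential fields to have a model completion, with quantifier elimination. It is known as $CODF$, and following \cite{PPP} we call it $RCF_{\partial}$. The theorem in question is Theorem 1.3 of \cite{PPP}:

\begin{Theorem}\label{main}
If $(K,\partial)\models RCF_{\partial}$, then every finite-dimensional group definable in $(K,\partial)$ has an embedding, definable in $(K,\partial)$, into a semialgebraic group over $K$.
\end{Theorem}

Its ancestor is Pillay's theorem that differential algebraic groups embed in algebraic groups \cite{Pillay}.

In \cite{PPP} the result is extended to three kinds of theories $T$ of fields of characteristic $0$, in a language $L$:
\begin{itemize}
\item[(i)] model complete theories of large geometric fields, in the language of rings with constants allowed;
\item[(ii)] complete, model complete, $o$-minimal expansions of $RCF$;
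\item[(iii)] one-sorted open theories of large topological fields, taken with quantifier elimination.
\end{itemize}
In each case $T_{\partial}$ denotes the model companion of the theory of models of $T$ with a derivation, which in (ii) has to be compatible with $T$. The definitions are recalled in Sections 5 and 6. Say that a subset of an $L$-definable set $Y$ is {\em dense} in $Y$ if it meets every $L$-definable subset of $Y$ of dimension $\dim Y$. Our proof gives:

\begin{Theorem}\label{general}
In any of the contexts (i), (ii), (iii), let $\Gamma$ be a finite-dimensional group definable in $(K,\partial)\models T_{\partial}$. There are a group $G$, definable in the $L$-structure $K$, and an embedding $h:\Gamma\to G$, definable in $(K,\partial)$, such that $h(\Gamma)$ is dense in $G$ and
$$h(\Gamma)=\{g\in X:\partial g=\sigma(g)\}$$
for some $L$-definable $X\subseteq G$ and some $L$-definable map $\sigma$ on $X$.
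\end{Theorem}

This comprises Theorems 5.11, 6.8 and 6.12 of \cite{PPP}, together with the supplementary Remark 4.8 there. (Theorem 1.4 of \cite{PPP}, which announces those three theorems, omits the word ``finite-dimensional'', but each of them has this hypothesis.) The ``almost quantifier elimination'' assumed in \cite{PPP} in context (i) is not needed. We say nothing about infinite-dimensional groups.

Let us compare the argument with earlier ones. In \cite{PPP}, rational $D$-varieties are used to extract from $\Gamma$ a generically defined group, which is then shrunk to a group chunk. Following Weil \cite{Weil}, the left translations of the chunk are shown to generate a group in two steps. Finally an embedding of $\Gamma$ is constructed by writing each element as a product of two generic ones. Pillay, Point and Rideau-Kikuchi \cite{PPR} later treated groups of arbitrary dimension, and several derivations, over geometric fields with extra structure. They obtain an interpretable group $G$, using Morley rank in differentially closed fields and the theory of pro-definable group chunks from \cite{HRK}. Other versions of Weil's construction are in \cite{E1,E2}, and \cite{OG} has a recent survey. With a centralizer there is no generation statement to prove, and the embedding is just the regular representation. For Theorem \ref{main} we quote only Singer's theorem and basic properties of semialgebraic sets.

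Several ingredients are borrowed. We take from \cite{PPP} the replacement of $\Gamma$ by its group of jets, the use of germs of translations, and the device of finitely many translates in Section 5.1. The transfer of definable conditions from $\Gamma$ to almost all points is also used in \cite{PPR}. Section 3 gives quick proofs of facts which are essentially known from these two papers. In particular, for $RCF_{\partial}$, Lemma \ref{hull} also follows from Point's theorem that the closure of a definable set is semialgebraic \cite{Point}; see also \cite{FK,KP}. Lemma \ref{swap} has a relative in birational geometry, where the centralizer of a commuting family $Z$ with a dense orbit is shown to lie in $Z\circ Z^{-1}$ \cite[Lemma 3.10]{RUS}. We have not seen a centralizer used as a substitute for the group chunk theorem.

\section{Preliminaries and the geometric axiom}

Until Section 5, $L$ is the language of ordered rings, $L_{\partial}=L\cup\{\partial\}$, and $(K,\partial)$ is a model of $RCF_{\partial}$. We fix a sufficiently saturated elementary extension $(\U,\partial)$, in which $K$ is small, and we let $F$ range over small differential subfields of $\U$ containing $K$. Letters $a,x,\dots$ may denote finite tuples. ``$L_{F}$-definable'' means defined by an $L$-formula over $F$, and ``$L$-definable'' allows any parameters. We write $F\langle a\rangle$ for the differential field generated by $a$ over $F$, and
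$$\nabla^{(m)}a=(a,\partial a,\dots,\partial^{m}a).$$

Let $\dim(a/F)$ be the transcendence degree of $F(a)$ over $F$. The dimension of an $L_{F}$-definable set is the maximum of $\dim(a/F)$ over its points in $\U$, with $\dim\emptyset=-\infty$. A set which is $L_{\partial}$-definable over $K$ is {\em finite-dimensional} if there is $N$ such that $\dim(\nabla^{(m)}a/K)\leq N$ for all $m$ and all its points $a$ in $\U$.

An $L$-definable subset $Z$ of a nonempty $L$-definable set $Y$ is {\em large} if $\dim(Y\setminus Z)<\dim Y$. A condition holds for {\em almost all} $y\in Y$ if it holds on a large subset.

\begin{Fact}\label{dim}
The following hold for $L$-definable sets and maps, in $K$ and in $\U$.
\newline
(i) $\dim(X\cup Y)=\max(\dim X,\dim Y)$, and $\dim X\leq 0$ iff $X$ is finite. Also $\dim f(X)\leq\dim X$, with equality if $f$ has finite fibres.
\newline
(ii) In a definable family of sets, the parameters of the sets of any given dimension form a definable set. So ``for almost all $y\in Y$'' preserves definability.
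\newline
(iii) For nonempty $X,Y$ and a definable condition $\phi(x,y)$, the quantifiers ``for almost all $x\in X$'' and ``for almost all $y\in Y$'' commute.
\end{Fact}
\noindent
{\em Explanation.} See \cite[Chapter 4]{vdD} or \cite[Section 2]{HP}. In (iii), if everything is defined over $F$, then by additivity of transcendence degree either order of the quantifiers says that $\phi$ holds of all $(x,y)\in X\times Y$ with $\dim(x,y/F)=\dim X+\dim Y$. \qed

\vspace{2mm}
About the derivation we need three things. The first is Singer's quantifier elimination \cite{Singer}, and the other two are standard.

\begin{Fact}\label{qe}
Each $L_{\partial}$-formula $\phi(x)$ is equivalent to $\theta(\nabla^{(m)}x)$ for some $m$ and some $L$-formula $\theta$.
\end{Fact}

\begin{Lemma}[Chain rule]\label{chain}
Let $a\in\U^{n}$, and let $\pi:\U^{n}\to\U^{d}$ be a coordinate projection such that $\pi a$ is a transcendence basis of $F(a)$ over $F$. There are an $L_{F}$-definable set $V\ni a$, on which $\pi$ has finite fibres, and an $L_{F}$-definable map $D:V\times\U^{d}\to\U^{n}$ such that
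$$\partial x=D(x,\partial(\pi x))\quad\text{for all }x\in V.$$
\end{Lemma}
\begin{proof}
For each $j\leq n$, clear denominators in the minimal polynomial of $a_{j}$ over $F(\pi a)$ to get $P_{j}(u,y)\in F[u,y]$. Let $V$ be defined by the conditions $P_{j}(\pi x,x_{j})=0$ and $\frac{\partial P_{j}}{\partial y}(\pi x,x_{j})\neq 0$ for $j\leq n$. To obtain $D$, apply $\partial$ to the $j$th equation and solve for $\partial x_{j}$.
\end{proof}

\begin{Lemma}[Geometric axiom]\label{axiom}
If $Z\subseteq\U^{d}\times\U^{d}$ is $L$-definable and its projection to the first factor has dimension $d$, then $(u,\partial u)\in Z$ for some $u\in\U^{d}$.
\end{Lemma}
\begin{proof}
In some elementary extension $\U^{*}$ of the $L$-structure $\U$, the set $Z$ has a point $(u,v)$ with $u$ algebraically independent over $\U$. In characteristic $0$ a derivation can be extended with arbitrary values on a transcendence basis, so $\partial$ extends to $\U^{*}$ with $\partial u=v$. Now $Z$ is existentially definable, and $(\U,\partial)$ is existentially closed in $(\U^{*},\partial)$.
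\end{proof}

\section{Finite-dimensional groups as dense subsets}

Recall that $X\subseteq Y$ is {\em dense} in the $L$-definable set $Y$ if $X$ meets every $L$-definable $Z\subseteq Y$ with $\dim Z=\dim Y$. No topology is involved.

\begin{Definition}
For $W\subseteq\U^{n}\times\U^{n}$, let $W^{\sharp}=\{x\in\U^{n}:(x,\partial x)\in W\}$.
\end{Definition}

If $X$ is $L_{\partial}$-definable over $F$, then by Fact \ref{qe}, for all large $m$ the set $\nabla^{(m)}X$ is defined by an $L_{F}$-formula $\theta(x_{0},\dots,x_{m})$ and the equations $\partial x_{i}=x_{i+1}$ for $i<m$. So it is $W^{\sharp}$ for some $L_{F}$-definable $W$.

\begin{Lemma}\label{hull}
If $W$ is $L_{F}$-definable and $W^{\sharp}\neq\emptyset$, then $W^{\sharp}$ is dense in some $L_{F}$-definable set $Y$.
\end{Lemma}
\begin{proof}
Given $a\in W^{\sharp}$, take $d,\pi,V,D$ as in Lemma \ref{chain}, and let
$$Y_{a}=\{x\in V:(x,D(x,v))\in W\text{ for some }v\in\U^{d}\}.$$
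This set is $L_{F}$-definable, contains $a$, and has dimension $d$. Let $Z\subseteq Y_{a}$ be $L$-definable of dimension $d$. The set
$$\{(\pi x,v):x\in Z,\ (x,D(x,v))\in W\}$$
projects onto $\pi(Z)$, which has dimension $d$. By Lemma \ref{axiom} there is $x\in Z$ with $(x,D(x,\partial(\pi x)))\in W$, that is, with $x\in W^{\sharp}$.

By compactness finitely many $Y_{a}$ cover $W^{\sharp}$. Let $Y$ be their union. An $L$-definable subset of $Y$ of dimension $\dim Y$ meets one of these $Y_{a}$ in dimension $\dim Y_{a}$, and so it meets $W^{\sharp}$.
\end{proof}

The case of a single point already describes the definable maps.

\begin{Corollary}\label{maps}
If a map $f$ is $L_{\partial}$-definable over $K$, then there are $r$ and an $L_{K}$-definable map $g$ with $f(x)=g(\nabla^{(r)}x)$ for all $x$ in the domain of $f$.
\end{Corollary}
\begin{proof}
Fix $a$ in the domain and let $F=K\langle a\rangle$. For large $m$, and $b=\nabla^{(m)}f(a)$, Lemma \ref{hull} shows that $\{b\}$ is dense in an $L_{F}$-definable set $Y$. Then $\dim(Y\setminus\{b\})<\dim Y$, which forces $Y=\{b\}$. Thus $f(a)\in\dcl_{L}(K\langle a\rangle)$.

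By compactness, the domain is covered by finitely many sets of the form $\{x:f(x)=g_{i}(\nabla^{(r)}x)\}$ with $g_{i}$ $L_{K}$-definable. Increasing $r$, we can define these sets by formulas $\theta_{i}(\nabla^{(r)}x)$ as in Fact \ref{qe}. Put $g(z)=g_{i}(z)$ for the least $i$ such that $\theta_{i}(z)$ holds.
\end{proof}

If $\Gamma$ is a definable group, then the injective map $\nabla^{(m)}$ makes $\nabla^{(m)}\Gamma$ a group definably isomorphic to $\Gamma$.

\begin{Proposition}\label{normal}
Let $\Gamma$ be a finite-dimensional group, $L_{\partial}$-definable over $K$. For all large $m$:
\newline
(i) $\nabla^{(m)}\Gamma=W^{\sharp}$ for an $L_{K}$-definable $W$, and it is dense in an $L_{K}$-definable set $Y$;
\newline
(ii) on $\nabla^{(m)}\Gamma$, the map $\partial$, the multiplication and the inversion are restrictions of $L_{K}$-definable maps.
\end{Proposition}
\begin{proof}
Part (i) follows from Lemma \ref{hull}. For (ii), let $N$ witness finite-dimensionality and let $m>N$.

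\vspace{2mm}
\noindent
{\em Claim.} For each $r>N$, the map $\partial$ agrees on $\nabla^{(r)}\Gamma$ with an $L_{K}$-definable map.

Let $a\in\Gamma$. The numbers $\dim(\nabla^{(j)}a/K)$ are nondecreasing and at most $N$, so for some $j\leq N$ the tuple $\partial^{j+1}a$ lies in $E=\acl_{L}(K,\nabla^{(j)}a)$. For any $c\in E$, Lemma \ref{chain}, applied to $(\nabla^{(j)}a,c)$ with a basis chosen from $\nabla^{(j)}a$, gives $\partial c\in E$. So all derivatives of $a$ lie in $E$, and we can apply Lemma \ref{chain} to $\nabla^{(r)}a$ with $\pi$ selecting only coordinates from $\nabla^{(r-1)}a$. For every $x\in\nabla^{(r)}\Gamma$, the tuple $\partial(\pi x)$ is then a fixed subtuple of $x$. Hence $\partial$ agrees with an $L_{K}$-definable map on $V\cap\nabla^{(r)}\Gamma$. By compactness finitely many such $L_{K}$-definable sets $V$ cover $\nabla^{(r)}\Gamma$, and the Claim follows.

\vspace{2mm}
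By the Claim and induction on $r$, each $\nabla^{(r)}a$ is an $L_{K}$-definable function of $\nabla^{(m)}a$, uniformly in $a\in\Gamma$. It remains to apply Corollary \ref{maps} to the maps $(a,b)\mapsto\nabla^{(m)}(ab)$ and $a\mapsto\nabla^{(m)}(a^{-1})$.
\end{proof}

By Fact \ref{dim}(ii), density is expressed by a scheme of $L_{\partial}$-sentences over $K$. So the conclusions of Proposition \ref{normal} hold in $K$ as well as in $\U$.

\section{The semialgebraic group as a centralizer}

We now work in $K$, and ``definable'' means $L$-definable. Replace $\Gamma$ by $\nabla^{(m)}\Gamma$ as in Proposition \ref{normal}, and let $e$ be its identity. Then $\Gamma$ is dense in a definable set $Y$, and its multiplication is the restriction of a definable map $*:Y\times Y\to Y$. (Use the value $e$ wherever the map from Proposition \ref{normal} is undefined or leaves $Y$.) Density will be used in two forms:
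\begin{itemize}
\item[(a)] a definable subset of $Y$ which contains $\Gamma$ is large;
\item[(b)] a large subset of $Y$ meets $\Gamma$.
\end{itemize}
By (a), two definable maps on $Y$ which agree on $\Gamma$ agree almost everywhere.

Call a definable map $f:Y\to Y$ an {\em almost bijection} if it restricts to a bijection $Z\to Z'$ between large sets. Preimages of large sets under such a map are large. So the almost bijections, taken up to equality almost everywhere, form a group $B$ under composition. We use the same letter for a map and its class in $B$.

Let $R_{f}$ be the set of points with exactly one preimage under $f$. For $f$ as above, $R_{f}$ contains the large set $Z'\setminus f(Y\setminus Z)$. Hence a definable $f$ is an almost bijection iff $R_{f}$ and $f^{-1}(R_{f})$ are large, and its inverse in $B$ is then represented by inverting $f$ on $R_{f}$ and using the identity elsewhere. With Fact \ref{dim}(ii) this shows:
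\begin{itemize}
\item[(c)] for maps in a definable family, being an almost bijection is a definable condition on the parameters, and so is any given equation in $B$ between products of these maps and their inverses.
\end{itemize}

For $c\in Y$ put $\lambda_{c}(x)=c*x$ and $\rho_{c}(x)=x*c$. Let $Y_{0}$ be the definable set of those $c$ for which both are almost bijections. If $\gamma\in\Gamma$, then $\lambda_{\gamma}$ is injective on $\{x\in Y:\gamma^{-1}*(\gamma*x)=x\}$. This set and its image both contain $\Gamma$, so both are large. The same goes for $\rho_{\gamma}$. Thus $\Gamma\subseteq Y_{0}$, and $Y_{0}$ is large. Define
$$G=\{f\in B:f\rho_{y}=\rho_{y}f\text{ for almost all }y\in Y_{0}\}.$$
This is a subgroup of $B$, because the intersection of two large sets is large.

\begin{Lemma}\label{cayley}
The map $\gamma\mapsto\lambda_{\gamma}$ is an embedding of $\Gamma$ in $G$.
\end{Lemma}
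\begin{proof}
For $\gamma,\delta\in\Gamma$, the equations $\lambda_{\gamma}\lambda_{\delta}=\lambda_{\gamma\delta}$ and $\lambda_{\gamma}\rho_{\delta}=\rho_{\delta}\lambda_{\gamma}$ hold at every point of $\Gamma$, and so they hold in $B$. The first says that we have a homomorphism. By the second, the definable set $\{y\in Y_{0}:\lambda_{\gamma}\rho_{y}=\rho_{y}\lambda_{\gamma}\}$ contains $\Gamma$, so it is large and $\lambda_{\gamma}\in G$. If $\lambda_{\gamma}$ is the identity of $B$, then by (b) it fixes a point of $\Gamma$, so $\gamma=e$.
\end{proof}

\begin{Lemma}\label{swap}
Let $f\in G$. For almost all $t\in Y$ we have $t,f(t)\in Y_{0}$ and $f\lambda_{t}=\lambda_{f(t)}$ in $B$.
\end{Lemma}
\begin{proof}
The first assertion holds because $Y_{0}$ is large and $f$ is an almost bijection. By the definition of $G$, for almost all $y$, for almost all $t$,
$$f(t*y)=f(t)*y.$$
By Fact \ref{dim}(iii), the same equation holds for almost all $t$, for almost all $y$. This is the second assertion.
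\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=(c,t)\in Y_{0}\times Y_{0}$ put $f_{p}=\lambda_{c}\lambda_{t}^{-1}\in B$, and let $P=\{p:f_{p}\in G\}$. By Lemma \ref{swap}, $p\mapsto f_{p}$ maps $P$ onto $G$. By (c) and Fact \ref{dim}(ii), the set $P$ is definable, as are the relations $f_{p}=f_{q}$ and $f_{p}f_{q}=f_{r}$ on it. So $G$ is the quotient of $P$ by a definable equivalence relation, with a definable group law. Real closed fields eliminate imaginaries \cite[Chapter 6]{vdD}, so this quotient can be identified with a semialgebraic group. The embedding of Lemma \ref{cayley} sends $\gamma$ to the class of $(\gamma,e)$, and is therefore definable in $(K,\partial)$.
\end{proof}

\section{Geometric structures and geometric fields}

What remains is to do without elimination of imaginaries, and to check the statements of Section 2 in the other contexts.

\subsection{Removing the quotient}

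A one-sorted structure is {\em geometric} if its theory eliminates $\exists^{\infty}$ and algebraic closure satisfies exchange in all models. Dimension is then defined as in Section 2, with the rank of $\acl$ in place of transcendence degree, and Fact \ref{dim} holds \cite[Section 2]{HP}.

\begin{Theorem}\label{geom}
Let $Y$ be definable in a geometric structure. Let $\Gamma$ be a group, with identity $e$, whose underlying set is a dense subset of $Y$ and whose operations are restrictions of definable maps $*:Y\times Y\to Y$ and $\inv:Y\to Y$. Then there is a definable group $G\subseteq Y\times Y$ such that $\gamma\mapsto(\gamma,e)$ embeds $\Gamma$ in $G$ with dense image.
\end{Theorem}
\begin{proof}
Apart from elimination of imaginaries, Section 4 used only Fact \ref{dim}, so we keep its notation and results. Let
$$Y_{1}=\{c\in Y_{0}:(c*y)*\inv(y)=c\text{ for almost all }y\in Y\}.$$
By (a), $Y_{1}$ contains $\Gamma$ and is large. An element $c\in Y_{1}$ is determined by $\lambda_{c}\in B$. For $p\in P$ let
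$$T_{p}=\{t\in Y_{0}:f_{p}\lambda_{t}=\lambda_{c}\text{ for some }c\in Y_{1}\}.$$
These sets form a definable family, and they are large by Lemma \ref{swap}.

Some finite subset of $\Gamma$ meets every $T_{p}$. Indeed, given a nonempty definable $P'\subseteq P$, Fact \ref{dim}(iii) and (b) provide $t\in\Gamma$ lying in $T_{p}$ for almost all $p\in P'$. The remaining $p\in P'$ form a definable set of smaller dimension, and we continue with that set. List the finite subset as $t_{0},\dots,t_{r}$, where we may assume $t_{0}=e$.

Code $f\in G$ by the pair $(c,t_{i})$, where $i$ is least such that $f\lambda_{t_{i}}=\lambda_{c}$ for some (unique) $c\in Y_{1}$. The codes form a definable subset of $P$ which $p\mapsto f_{p}$ maps bijectively onto $G$. We identify $G$ with this set. The code of $\lambda_{\gamma}$ is $(\gamma,e)$.

It remains to prove density. The definable set $\{c:(c,e)\in G\}$ contains $\Gamma$, so $\dim G\geq\dim Y$. Let $Z\subseteq G$ be definable and disjoint from $\Gamma\times\{e\}$. If $(c,t_{i})\in G$ and $c\in\Gamma$, then $(c,t_{i})$ is the code of $\lambda_{ct_{i}^{-1}}$, so it lies in $\Gamma\times\{e\}$. Hence each set $\{c:(c,t_{i})\in Z\}$ misses $\Gamma$, and $\dim Z<\dim Y\leq\dim G$.
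\end{proof}

\begin{Corollary}\label{criterion}
Let $(K,\partial)$ be a differential field whose $L$-structure is geometric. Suppose that Fact \ref{qe} and Lemmas \ref{chain} and \ref{axiom} hold for it, with $\acl_{L}$-bases in place of transcendence bases. Then the conclusion of Theorem \ref{general} holds for every finite-dimensional group $\Gamma$ definable in $(K,\partial)$.
\end{Corollary}
\begin{proof}
Section 3 used only these three statements and Fact \ref{dim}. So by Proposition \ref{normal} we may assume that $\Gamma=W^{\sharp}$, that $\partial$ agrees on $\Gamma$ with an $L$-definable map $s$ defined on $Y$, and that Theorem \ref{geom} applies. That theorem gives $G$ and the embedding $h(\gamma)=(\gamma,e)$, with dense image. Finally take $X=\{(x,e)\in G:(x,s(x))\in W\}$ and $\sigma(x,e)=(s(x),\partial e)$.
\end{proof}

These conclusions pass to $\U$. There, by density and saturation, every $L$-type over $K$ of maximal dimension in $G$ is realized in $h(\Gamma)$. As $X$ is large in $G$, we recover both parts of Remark 4.8 of \cite{PPP}.

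\subsection{Large geometric fields}

In context (i), the models of $T$ are geometric structures in which $\acl_{L}$ is relative algebraic closure in the sense of fields, over the named constants. So the proof of Lemma \ref{chain} is unchanged. So is that of Lemma \ref{axiom}, since $T$ is model complete and $T_{\partial}$ is the model companion.

Tressl \cite[Theorem 7.2]{Tressl} proves that for a model complete theory $T$ of large fields, $T_{\partial}$ exists and has quantifier elimination in $L^{*}\cup\{\partial\}$ whenever $T$ has quantifier elimination in a definitional expansion $L^{*}$ of $L$. Adding a relation symbol for each $L$-formula, we get Fact \ref{qe}. Corollary \ref{criterion} now proves Theorem \ref{general} in context (i).

\section{The two remaining contexts}

\subsection{$o$-minimal fields}

In context (ii), $T$ is geometric and $\acl_{L}=\dcl_{L}$. A derivation is {\em compatible} with $T$ if $\partial(g(u))=J_{g}(u)\,\partial u$ for every $\emptyset$-definable $C^{1}$ map $g$ on an open set, where $J_{g}$ is the Jacobian matrix. Fornasiero and Kaplan \cite[Section 4]{FK} construct $T_{\partial}$. Fact \ref{qe} is their Lemma 4.11, and Lemma \ref{axiom} is their axiom scheme (G).

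For Lemma \ref{chain}, choose a finite tuple $b$ from $F$, independent over $\emptyset$, with $a\in\dcl_{L}(b,\pi a)$. Then $(b,\pi a)$ is independent over $\emptyset$. So $a=g(b,\pi a)$, where $g$ is a $\emptyset$-definable $C^{1}$ map on an open set $O\ni(b,\pi a)$. Take
$$V=\{x:(b,\pi x)\in O,\ x=g(b,\pi x)\},\qquad D(x,v)=J_{g}(b,\pi x)\binom{\partial b}{v}.$$
(If $(b,\pi a)$ is empty, this means $D=0$, which is correct by compatibility with constant maps.) Both are $L_{F}$-definable because $\partial b$ lies in $F$. Corollary \ref{criterion} proves Theorem \ref{general} in context (ii).

\subsection{Topological fields}

In context (iii), $L$ expands the language of rings by relation and constant symbols, and the models of $T$ carry a definable field topology. Every definable set is a finite union of intersections of a Zariski closed set with a definable open set, over the same parameters. Cubides Kovacsics and Point \cite{KP} show that $T$ is geometric, with $\acl_{L}$ the relative algebraic closure of fields, and that $T_{\partial}$ inherits quantifier elimination from $T$. The latter gives Fact \ref{qe}, for which see also \cite[Corollary 1.3]{PPR}. Lemmas \ref{chain} and \ref{axiom} keep their proofs, as in Section 5.2. Corollary \ref{criterion} applies once more, and the proof of Theorem \ref{general} is complete. \qed

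\end{document}
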